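\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\br}{\bar r}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathsf m}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exact large deviations]{Exact large deviations for one-dimensional excited random walks}
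\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K35; Secondary: 60F10, 60J80, 60K37}
\keywords{excited random walk, large deviations, transfer operator}

\begin{abstract}
We compute the large deviation rate function of a one-dimensional excited random walk with $M$ cookies per site, in terms of the first zero of an explicit $M\times M$ determinant times an infinite product. We prove that the rate function is analytic and strictly convex off its zero set, and we find its behavior at the edge of that set for every value of the total drift. For transient walks we obtain the exact asymptotics of speedup probabilities at all scales. The method also evaluates the constant in the known asymptotics for slowdowns.
\end{abstract}

\maketitle

\section{Introduction and main results}

An excited random walk chooses each step according to how often it has visited its current position. The model is due to Benjamini and Wilson \cite{BW}, and the version treated here is due to Zerner \cite{Z} and to Kosygina and Zerner \cite{KZ}. Given a \emph{cookie environment} $\w=\{\w(x,j)\}_{x\in\Z,j\ge1}$ with values in $[0,1]$, the walk $X$ starts at $0$. On its $j$-th visit to $x$ it steps to $x+1$ with probability $\w(x,j)$, and otherwise to $x-1$. The environment has law $\P$, and $P$ denotes the law of the walk averaged over $\P$. The following standard assumptions are in force throughout.

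\begin{asm}
For some integer $M\ge1$, almost surely $\w(x,j)=1/2$ for all $x$ and all $j>M$.
\end{asm}
\begin{asm}
The stacks $\w(x,\cdot)$, $x\in\Z$, are i.i.d.
\end{asm}
\begin{asm}\label{a:nd}
Both $\E[\prod_{j\le M}\w(0,j)]$ and $\E[\prod_{j\le M}(1-\w(0,j))]$ are positive.
\end{asm}

We write $\d=\E[\sum_{j\le M}(2\w(0,j)-1)]$ for the mean total drift per site and $T_k$ for the hitting time of $k$.

\subsection{Previous results}
The walk is transient to the right exactly when $\d>1$. The limit $v_0$ of $X_n/n$ exists, and it is positive exactly when $\d>2$ \cite{Z,BSa,KZ}. In the transient case the limit laws are stable of index $(\d/2)\wedge2$ \cite{BSb,KZ,KM}. See \cite{KZs} for a survey.

Peterson \cite{P12} proved a large deviation principle for $X_n/n$. The rate function $I$ is convex and vanishes exactly between $0$ and $v_0$. It is defined implicitly, through the joint law of the length and the total progeny of an excursion of a branching process. The underlying Laplace exponent is shown there to be analytic and strictly convex on part of its domain. In \cite{P15} Peterson obtained sharp asymptotics for slowdowns: if $\d>1$ and $1/2<\gamma<1\wedge(\d/2)$, then
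\begin{equation}\label{slow}
P(X_n<n^\gamma)\sim P(T_{\lfloor n^\gamma\rfloor}>n)\sim A\,n^{\gamma-\d/2}.
\end{equation}
The constant $A$ comes from tail estimates of Kosygina and Mountford \cite{KM}, which give its existence but not its value.

Thus $\d$ determines the exponents, while the rate function and the constants have not been computed. The closest work in that direction is that of Basdevant and Singh \cite{BSa}. They found a functional equation for the stationary law of the branching process, containing finitely many unknown probabilities. It was used in \cite{BKL} to bound the speed.

\subsection{Main results -- the rate function and speedup probabilities}
Let $B_1,B_2,\dots$ be the coin tosses at one site: given $\w$, they are independent with $B_j\sim\mathrm{Ber}(\w(0,j))$. Let $N_+=B_1+\dots+B_M$ and $N_-=M-N_+$, and set
\[
Q(s)=E\big[s^{N_+}(2-s)^{N_-}\big],\qquad p(k,j)=P(B_1+\dots+B_{k+j}=k,\ B_{k+j+1}=1).
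\]
The polynomial $Q$ satisfies $Q(1)=1$ and $Q'(1)=\d$. Write $[s^k]$ for the $k$-th Taylor coefficient at $s=0$. For $0<z\le1$ define
\begin{equation}\label{orbit}
s_0=s,\qquad s_{n+1}=\frac z{2-s_n},\qquad \Pi_n(s)=\prod_{i=0}^{n-1}\frac{Q(s_i)}{2-s_i}.
\end{equation}
The recursion is solved in closed form in \eqref{coth} below. Define $M\times M$ matrices, indexed by $0\le k,j<M$, by
\begin{gather*}
R(k,j)=p(k,j)-[s^k]\frac{Q(s)}{(2-s)^{j+1}},\qquad R_z(k,j)=R(k,j)z^j,\\
\bG(t,z)(k,j)=[s^k]\sum_{n\ge0}t^n\,\Pi_n(s)\,s_n^j.
\end{gather*}
We write $\mathrm{Id}$ for the identity. Finally, for $z<1$ put $s_\pm=1\pm\sqrt{1-z}$, $q=s_-/s_+$ and $a=Q(s_-)/s_+$, and consider the power series in $t$
\begin{equation}\label{D}
D(t,z)=\det\big(\mathrm{Id}-t\,\bG(t,z)R_z\big)\prod_{n\ge0}(1-taq^n).
\end{equation}

We state all results for positive velocities and write $v_+=v_0\vee0$. Negative velocities are covered by replacing $\w$ with $1-\w$, which changes the sign of $\d$.

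\begin{thm}\label{t:det}
For each $z\in(0,1)$ the series $D(\cdot,z)$ defines an entire function. It has a unique zero $t(z)$ of least modulus, and this zero is simple, real and larger than $1$. The rate function is
\[
I(x)=\sup_{0<z<1}\Big\{x\log t(z)+\frac{1-x}2\log z\Big\},\qquad 0<x\le1.
\]
\end{thm}

The next two theorems give the probabilities of speedups up to a factor $1+o(1)$. The first concerns the linear scale and the second all smaller scales.

\begin{thm}\label{t:lin}
On $(v_+,1)$ the function $I$ is real analytic and $I''>0$. There is a positive analytic function $c$ on this interval such that
\[
P(X_n=k)\sim\frac{c(k/n)}{\sqrt n}\,e^{-nI(k/n)}\qquad\text{as }n\to\infty,
\]
uniformly over $k\equiv n\pmod 2$ with $k/n$ in a compact subset of $(v_+,1)$.
\end{thm}

\begin{thm}\label{t:all}
Let $\d>1$. Suppose that integers $k_n>nv_+$ satisfy $k_n/n\to v_+$ and $J_n:=nI(k_n/n)\to\infty$. Then
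\[
P(T_{k_n}\le n)\sim\frac{e^{-J_n}}{\sqrt{\pi(\d\wedge4)J_n}}.
\]
\end{thm}

The size of $J_n$ is given by the following result, in which $\beta=(\d/2)\wedge2$.

\begin{thm}\label{t:edge}
As $h\downarrow0$,
\[
I(v_++h)\sim
\begin{cases}
\frac12(1-\d)^2h^2, & \d<1,\\[3pt]
h^2/(2\log^2h), & \d=1,\\[3pt]
\frac{1-\beta}{\beta}\big(\beta\,\Gamma(1-\beta)Ah\big)^{1/(1-\beta)}, & 1<\d<2,\\[3pt]
\frac{\beta-1}{\beta v_0}\big(\beta\,|\Gamma(1-\beta)|Av_0^2\big)^{-1/(\beta-1)}h^{\beta/(\beta-1)}, & 2<\d<4,\\[3pt]
h^2/(4Av_0^3\log(1/h)), & \d=4,\\[3pt]
h^2/(2\sigma^2), & \d>4,
\end{cases}
\]
and $\log I(h)\sim-1/(Ah)$ if $\d=2$. Here $A$ is the constant in \eqref{slow}, and $\sigma^2>0$ is given in \eqref{sigma}.
\end{thm}

So for $1<\d\le4$ a single constant governs both slowdowns and small speedups. To evaluate it, let $b_1,\dots,b_M$ be the roots of the monic polynomial $E[(y-1)^{N_+}(y+1)^{N_-}]$. Their sum is $\d$. With $y=1/(1-s)$ and $(y)_n=y(y+1)\cdots(y+n-1)$, define column vectors
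\[
\alpha(k)=[s^k]\ y\prod_{i=1}^M\frac{\Gamma(y)}{\Gamma(y-b_i)},\qquad
\eta(k)=[s^k]\ y\sum_{n\ge0}\prod_{i=1}^M\frac{(y-b_i)_n}{(y)_n},\qquad 0\le k<M.
\]
The series defining $\eta$ converges if $\d>1$. We will see that $\cG:=\bG(1,1)$ converges if $\d>0$.

\begin{thm}\label{t:const}
Let $\d>0$. There is a unique row vector $\nu$ with $\nu(0)=1$ and $\nu=\nu R\cG$. The Kosygina--Mountford constants, recalled in \eqref{tails}, are
\[
C_1=\nu R\alpha,\qquad C_2=\frac{\Gamma(\frac{1+\d}2)}{\sqrt\pi}\,C_1 .
\]
If $\d>1$, then
\[
A=\frac{2^{\d/2}\,\Gamma(\frac{1+\d}2)}{\sqrt\pi}\cdot\frac{\nu R\alpha}{\nu R\eta}.
\]
\end{thm}

\begin{rem}
All results concern the averaged law in dimension one, and Theorem \ref{t:all} does not cover recurrent walks. For general $M$ the number $t(z)$ is the root of a transcendental equation. For $M=1$ it is elementary (Remark \ref{r:one}).
\end{rem}

The proofs treat the transition kernel of the branching process as a finite rank perturbation of a linear fractional composition operator. A splitting of this kind underlies \cite{BSa}. We apply it to the transposed kernel, with a weight for the elapsed time. The transposition makes the resulting series converge at $t=z=1$ when $\d>0$. The trace formula for composition operators is Ruelle's \cite{R}. The passage from spectral information to sharp asymptotics follows Bahadur and Ranga Rao \cite{BR} and the method described in \cite{HH}.

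Section \ref{s:bp} sets up the branching process, and Section \ref{s:det} proves Theorem \ref{t:det}. Section \ref{s:const} analyzes the formula near $t=z=1$. This gives Theorem \ref{t:const}, together with joint moment bounds that are used for Theorem \ref{t:edge} in Section \ref{s:edge} and for Theorems \ref{t:lin} and \ref{t:all} in Section \ref{s:speed}. Unnumbered positive constants $c,c',C$ may differ between occurrences.

\section{Branching processes and the transfer operator}\label{s:bp}

\subsection{The backward branching process}
Place an independent copy of the sequence $(B_j)$ at each site. Let the walk leave a site to the right on its $j$-th visit exactly when the $j$-th coin there is a success, that is, equals $1$. This constructs the law $P$. The coins after the $M$-th are fair and independent of the first $M$.

The number $p(k,j)$ is the probability of exactly $j$ failures before the $(k+1)$-th success. The Markov chain $V$ with kernel $p$ is the backward branching process. Unless stated otherwise, $V_0=0$. By Assumption \ref{a:nd},
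\begin{equation}\label{pos}
p(k,0)>0\ \text{ for all }k,\qquad p(0,M)>0,\qquad p(k,j)>0\ \text{ for }k\ge M,\ j\ge0.
\end{equation}
Let $r$ be the first return time of $V$ to $0$, and put
\[
S=V_1+\dots+V_r,\qquad \br=E[r],\qquad U(t,z)=E[t^rz^S;\,r<\infty].
\]
We use the following known facts.
\begin{enumerate}
\item The chain $V$ is recurrent if and only if $\d\ge0$, and positive recurrent if and only if $\d>1$. In the latter case $v_0=\br/(\br+2E[S])$ \cite[Section 2]{P12}.
\item If $\d>0$, there are $C_1,C_2>0$ such that \cite[Theorems 2.1 and 2.2]{KM}
\begin{equation}\label{tails}
P(r>n)\sim C_1n^{-\d},\qquad P(S>n)\sim C_2n^{-\d/2}.
\end{equation}
For $\d>1$ the constant in \eqref{slow} is $A=2^{\d/2}C_2/\br$ \cite[Section 3]{P15}.
\item With $g(\l)=\log\sup\{t>0:U(t,e^{-\l})\le1\}$, the rate function of \cite{P12} is
\begin{equation}\label{I}
I(x)=\sup_{\l>0}\Big\{xg(\l)-\frac{1-x}2\l\Big\},\qquad 0<x\le1.
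\end{equation}
\end{enumerate}

Define the weighted kernel $K_z(k,j)=p(k,j)z^j$. Splitting at the visits to $0$ gives
\begin{equation}\label{renew}
\sum_{n\ge0}t^nK_z^n(0,0)=\frac1{1-U(t,z)}.
\end{equation}

Let $Z$ be the Markov chain in which $Z_{i+1}$ is the number of failures before the $Z_i$-th success in a fresh coin sequence, with $0$ absorbing. For $|z|<1$ let $\chi_z(l)=E[z^{Z_1+Z_2+\cdots}\mid Z_0=l]$, where $z^\infty=0$. Define $\tilde\chi_z$ in the same way with successes and failures exchanged, and let
\[
f_z(j)=\sum_{i\ge0}P(B_1+\dots+B_{i+j}=i)\,z^{i+j}\tilde\chi_z(i).
\]
Then $|\chi_z|\le1$ and $|f_z(j)|\le|z|^j/(1-|z|)$.

\begin{lem}\label{l:gf}
For $k\ge1$ and $|z|<1$,
\[
\sum_{m\ge0}P(X_{k+2m}=k)z^m=\sum_{j,l}f_z(j)K_z^k(j,l)\chi_z(l),\qquad
E\big[z^{(T_k-k)/2}\big]=\sum_lK_z^k(0,l)\chi_z(l).
\]
\end{lem}

\begin{proof}
Suppose that the walk is at $k$ at time $k+2m$, having left $k$ to the right $i$ times and to the left $j$ times. Every other visited site was last left in the direction of $k$. Hence the numbers of left steps from $k-1,\dots,0$ are obtained from $j$ by the rule defining $V$. The left steps from $-1,-2,\dots$ then follow the rule defining $Z$. The right steps from $k+1,k+2,\dots$ are obtained from $i$ by the rule with successes and failures exchanged. Together with $i$ and $j$, these counts add up to $m$.

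Conversely, suppose that the first $i+j$ coins at $k$ contain $i$ successes and that these rules give a finite total. They prescribe an initial segment of coins at every site. Run the walk until it stands at a site whose prescribed coins are used up. By counting entrances and exits, this site is $k$, and the unused prescribed steps enter and leave each site equally often. If one of them remained at some $x\ne k$, then so would the last one at $x$, which points toward $k$. Repeating this argument would give an unused step at $k$, which is impossible. So the walk realizes the prescribed counts.

The first identity follows by independence of the sites. The second is the contribution of $i=j=0$.
\end{proof}

\subsection{The leading eigenvalue}
For $w^2=z$ and $0<|z|<1$, let $L_w(k,j)=w^kp(k,j)w^j$. The entries are absolutely summable, so $L_w$ is a trace class operator on $\ell^2(\Z_+)$, analytic in $w$. Moreover,
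\begin{equation}\label{conj}
K_z^n(k,j)=w^{-k}L_w^n(k,j)w^j.
\end{equation}

\begin{lem}\label{l:spec}
Let $z=e^{-\l}\in(0,1)$ and $w=\sqrt z$, and let $\Lambda(z)$ be the spectral radius of $L_w$.
\begin{enumerate}
\item $\Lambda(z)$ is an algebraically simple eigenvalue with strictly positive left and right eigenvectors. All other eigenvalues have smaller modulus.
\item If $|w'|=w$ and $w'^2\ne z$, then $L_{w'}$ has spectral radius less than $\Lambda(z)$.
\item We have $g(\l)=-\log\Lambda(z)>0$. The function $g$ is analytic on $(0,\infty)$, with $g''<0$ and $g'(\infty)=0$. Writing $\tilde E[Y]=E[Ye^{-\l S+g(\l)r};r<\infty]$, we have
\begin{equation}\label{deriv}
\tilde E[1]=1,\qquad g'=\frac{\tilde E[S]}{\tilde E[r]},\qquad -g''=\frac{\tilde E[(S-g'r)^2]}{\tilde E[r]}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{pos} all entries of $L_w^3$ are positive. So (1) is Jentzsch's theorem \cite[Chapter V]{Sch}. Let $\ell$ be the positive left eigenvector.

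For (2), suppose that $L_{w'}u=\zeta u$ with $u\neq0$ and $|\zeta|\ge\Lambda$. Then $L_w|u|\ge\Lambda|u|$, and pairing with $\ell$ forces equality. Hence $|u|>0$, and the nonzero terms in each row of $L_{w'}u$ have a common argument. The diagonal terms in rows $M$ and $M+1$ show that $w'^{2M}/\zeta$ and $w'^{2M+2}/\zeta$ are positive. Thus $w'^2=z$.

For (3), let $\hat L$ be $L_w$ with row and column $0$ set to zero. If its spectral radius $\hat\Lambda$ is positive, it has an eigenvector $u\ge0$ with this eigenvalue. Then $L_wu\ge\hat\Lambda u$, with strict inequality at $0$. Pairing with $\ell$ gives $\hat\Lambda<\Lambda$. Therefore the series $U$ converges near $(1/\Lambda(z),z)$.

By (1), the left side of \eqref{renew} has its first pole at $t=1/\Lambda$, so $U(1/\Lambda,z)=1$. This identifies $g$, and $g>0$ because $U(1,z)<1$. The implicit function theorem gives analyticity and \eqref{deriv}. Since $S/r$ is not constant on $\{r<\infty\}$, we get $g''<0$. Finally, $g$ is increasing, concave and at most $-\log p(0,0)$, so $g'(\infty)=0$.
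\end{proof}

By \eqref{I} and strict concavity,
\begin{equation}\label{param}
I(x)=x\big(g(\l)-\l g'(\l)\big)\qquad\text{when}\qquad x=\frac1{1+2g'(\l)}.
\end{equation}

\section{The determinant formula}\label{s:det}

Let $p_0(k,j)=[s^k]\,Q(s)(2-s)^{-j-1}$ for all $k,j\ge0$. This kernel can have negative entries. Write $\one$ for a column vector of ones.

\begin{lem}\label{l:split}
We have $p(k,j)=p_0(k,j)$ whenever $k+j\ge M$. Also $\one^TR\one=\d$.
\end{lem}

\begin{proof}
Let $k+j\ge M$ and condition on $N_\pm$. If $N_+\le k$ and $N_-\le j$, the event defining $p(k,j)$ has probability
\[
\binom{k+j-M}{k-N_+}2^{-(k+j-M)-1}=[s^k]\,s^{N_+}(2-s)^{N_--j-1}.
\]
Otherwise it has probability zero, and so does the coefficient on the right. This is clear if $N_+>k$. If $N_->j$, the function is a polynomial of degree $M-j-1<k$. Taking expectations proves the first claim.

Summing over $j$ gives $\sum_{k,j}R(k,j)s^k=(1-Q(s))/(1-s)$ for $0<s<1$. Let $s\uparrow1$.
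\end{proof}

Put $K_z^0(k,j)=p_0(k,j)z^j$. Then $K_z=K_z^0+R_z$, where $R_z$ is extended by zeros. Since $\sum_ks^kK^0_z(k,j)=Q(s)(2-s)^{-1}s_1^j$, induction gives
\begin{equation}\label{iter}
(K_z^0)^n(k,j)=[s^k]\,\Pi_n(s)s_n^j.
\end{equation}
So $\bG(t,z)$ is the upper left $M\times M$ block of $\sum_nt^n(K_z^0)^n$.

\begin{proof}[Proof of Theorem \ref{t:det}]
We show that $D(t,z)=\det(\mathrm{Id}-tL_w)$ for small $t$, where $w=\sqrt z$. This Fredholm determinant is entire. Its zeros are the reciprocals of the nonzero eigenvalues, counted with algebraic multiplicity \cite[Chapter 3]{Sim}. The theorem then follows from Lemma \ref{l:spec} and \eqref{I}, with $t(z)=1/\Lambda(z)$.

Let $L^0(k,j)=w^kp_0(k,j)w^j$, which is also trace class. For small $t$,
\[
\det(\mathrm{Id}-tL_w)=\det(\mathrm{Id}-tL^0)\,\det\big(\mathrm{Id}-t(\mathrm{Id}-tL^0)^{-1}(L_w-L^0)\big).
\]
By Lemma \ref{l:split}, the matrix $L_w-L^0$ vanishes outside the upper left $M\times M$ block. After conjugation by $\mathrm{diag}(w^k)$, the second factor is therefore $\det(\mathrm{Id}-t\bG R_z)$.

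For the first factor, note that $|s_n|\le z<1$ when $|s|\le1$ and $n\ge1$. By Rouch\'e's theorem, $s_n-s$ has one zero in the unit disc, namely the fixed point $s_-$. At that point $ds_n/ds=q^n$ and $\Pi_n=a^n$. Hence \eqref{iter} gives
\[
\tr(L^0)^n=\sum_{k\ge0}[s^k]\,\Pi_n(s)s_n^k=\frac1{2\pi i}\oint_{|s|=1}\frac{\Pi_n(s)}{s-s_n}\,ds=\frac{a^n}{1-q^n}.
\]
It follows that
\[
\det(\mathrm{Id}-tL^0)=\exp\Big(-\sum_{n\ge1}\frac{(ta)^n}{n(1-q^n)}\Big)=\prod_{n\ge0}(1-taq^n).\qedhere
\]
\end{proof}

\section{Tail constants and joint moments}\label{s:const}

Throughout this section $\d>0$. We study $\bG$ near $t=z=1$ and then transfer the information to $U$.

\subsection{Asymptotics of the iterates}
Put $u_i=1-s_i$ and $1-z=\tanh^2\theta$. Then $u_{i+1}=(u_i+\tanh^2\theta)/(1+u_i)$. Define $y$ by $\tanh(y\theta)=\tanh\theta/(1-s)$, so that $y=(1-s)^{-1}+O(\theta^2)$ for small $\theta$. The addition formulas give
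\begin{equation}\label{coth}
u_i=\tanh\theta\,\coth\big((i+y)\theta\big),\qquad
\prod_{i<n}\frac1{1+u_i}=\cosh^n\theta\,\frac{\sinh(y\theta)}{\sinh((n+y)\theta)}.
\end{equation}
At $z=1$ these become $u_i=1/(i+y)$ and $y/(n+y)$. Thus, at $z=1$,
\begin{equation}\label{zone}
\Pi_n(s)=\frac y{n+y}\prod_{i=1}^M\frac{(y-b_i)_n}{(y)_n}\sim n^{-1-\d}\,y\prod_{i=1}^M\frac{\Gamma(y)}{\Gamma(y-b_i)}.
\end{equation}
Let $\Psi(\zeta)=(\sqrt\zeta/\sinh\sqrt\zeta)^{1+\d}$.

\begin{lem}\label{l:iter}
There are $c_0,\e_0>0$ such that for $k,j<M$, $m\ge0$, $n\ge1$ and $z=1-\e$ with $0\le\e\le\e_0$,
\begin{equation}\label{bound}
\big|\partial_z^m(K_z^0)^n(k,j)\big|\le C(m)\,n^{2m-1-\d}e^{-2c_0n\sqrt\e}.
\end{equation}
If $n\to\infty$ and $n^2\e\to\zeta\in[0,\infty)$, then
\begin{equation}\label{limit}
n^{1+\d-2m}\,\partial_z^m(K_z^0)^n(k,j)\to\alpha(k)\,(-1)^m\Psi^{(m)}(\zeta).
\end{equation}
Also $|[s^k]\,\Pi_n(s)/(1-s_n)|\le Cn^{-\d}e^{-2c_0n\sqrt\e}$.
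\end{lem}

\begin{proof}
Let $|s|\le1/4$. Call a complex $\theta$ admissible if $|\theta|\le\theta_1$, a small constant, and either $|\arg\theta|\le\pi/8$ or $|\theta|\le1/(4n)$. For such $\theta$ we have $1/2\le|y|\le2$ and $|\arg y|\le\pi/8$. Hence the points $b=(i+y)\theta$, $0\le i\le n$, lie in $\{|\arg b|\le\pi/4\}\cup\{|b|\le1\}$. On this set
\[
|b\coth b|\le C(1+|b|),\qquad |b/\sinh b|\le Ce^{-|b|/2}.
\]
In particular $|u_i|\le C(|\theta|+1/(i+1))$. Since $Q'(1)=\d$, we have $|Q(1-u)|\,|1+u|^\d\le1+C|u|^2$ for bounded $u$. By \eqref{coth}, if $\theta_1$ is small enough,
\begin{equation}\label{Pibound}
|\Pi_n(s)|\le\Big|\prod_{i<n}\frac1{1+u_i}\Big|^{1+\d}e^{C\sum_{i<n}|u_i|^2}\le Cn^{-1-\d}e^{-n|\theta|/4}.
\end{equation}
The factors $s_n^j$ are bounded. For a small $c$ and all large $n$, every point within $cn^{-2}$ of $1-\e$ corresponds to an admissible $\theta$ with $n|\theta|\ge\frac12n\sqrt\e-1$. Cauchy's estimates in $s$ and $z$, applied to \eqref{iter}, now give \eqref{bound}. The finitely many remaining $n$ only affect the constant. For real $\theta$, \eqref{coth} gives $|u_n|\ge c/n$, and the last assertion follows in the same way.

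For \eqref{limit}, first take $s\in[0,1/4]$ and real $\theta$ with $n\theta\to\sqrt\zeta$. Then $s_n\to1$ and
\[
n\prod_{i<n}(1+u_i)^{-1}\to(1-s)^{-1}\sqrt\zeta/\sinh\sqrt\zeta .
\]
The product $\prod_{i<n}Q(1-u_i)(1+u_i)^\d$ has a limit that does not depend on $\zeta$. Indeed, each $u_i$ tends to its value at $z=1$, and $\sum_{i_0\le i<n}u_i^2\le C/i_0+Cn\theta^2$. Comparing with \eqref{zone},
\[
n^{1+\d}\,\Pi_n(s)s_n^j\to\Psi(\zeta)\,y\prod_{i=1}^M\frac{\Gamma(y)}{\Gamma(y-b_i)},\qquad y=\frac1{1-s}.
\]
By \eqref{Pibound} the left side, at $z=1-\zeta/n^2$, is bounded for $|s|\le1/4$ and $\zeta$ in a complex neighborhood of any interval $[0,\zeta_0]$. Vitali's theorem gives locally uniform convergence of all derivatives.
\end{proof}

For small $\e_1>0$ let
\[
\cR=\big\{(t,z):\ 1-\e_1<z\le1,\ \ 1-\e_1<t<e^{c_0\sqrt{1-z}}\big\}.
\]
By \eqref{bound}, the series $\bG$ converges on $\cR$ and tends to $\cG$ as $(t,z)\to(1,1)$ in $\cR$. Define
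\[
\mm_d(\e)=\begin{cases}1,&d<\d,\\ \log(1/\e),&d=\d,\\ \e^{(\d-d)/2},&d>\d.\end{cases}
\]
Summing \eqref{bound} over $n$ gives
\begin{equation}\label{Gder}
\partial_t^l\partial_z^m\bG=O\big(\mm_{l+2m}(1-z)\big)\qquad\text{on }\cR\cap\{z<1\}.
\end{equation}

\subsection{The excursion generating function}
For an $M\times M$ matrix $G$ let
\[
\Delta=\det(\mathrm{Id}-tGR_z),\qquad \Delta_0=\big[\adj(\mathrm{Id}-tGR_z)\,G\big](0,0),\qquad \Phi(t,z,G)=\Delta/\Delta_0.
\]
Let $\nu(j)$, $0\le j<M$, be the expected number of times $i\in[0,r)$ with $V_i=j$.

\begin{lem}\label{l:Phi}
The function $\Phi$ is analytic near $(1,1,\cG)$. Its derivative there, in the direction of a matrix $Y$, is $-\nu RYR\one$. If $\e_1$ is small, the series $U$ converges on $\cR$ and
\begin{equation}\label{UPhi}
1-U(t,z)=\Phi\big(t,z,\bG(t,z)\big).
\end{equation}
Moreover, $\nu$ is the only solution of $\nu=\nu R\cG$ with $\nu(0)=1$.
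\end{lem}

\begin{proof}
Let $\bH$ be the upper left $M\times M$ block of $\sum_nt^nK_z^n$, and write $H_0=\bH(0,0)$. Since $K_z=K_z^0+R_z$, for $t<1$ we have
\begin{equation}\label{resolv}
\bH=\bG+t\bG R_z\bH=\bG+t\bH R_z\bG .
\end{equation}
Hence $(\mathrm{Id}-t\bG R_z)^{-1}=\mathrm{Id}+t\bH R_z$ and $\bH=(\mathrm{Id}-t\bG R_z)^{-1}\bG$. By Cramer's rule, $H_0=\Delta_0/\Delta$ at $G=\bG$. With \eqref{renew} this gives \eqref{UPhi} for $t<1$.

Now take $z=1$ and $t\uparrow1$. The chain $V$ is irreducible and recurrent, so $H_0\to\infty$. Split paths at their first and last visits to $0$. This writes $\bH$ as a bounded matrix plus $H_0$ times a rank one matrix that converges to $\one\nu$. Since the unbounded part has rank one,
\[
1/|\Delta|=|\det(\mathrm{Id}+t\bH R)|\le CH_0 .
\]
Thus $|\Delta_0|=|\Delta|H_0\ge1/C$. Letting $t\uparrow1$ shows that $\Delta_0\ne0$ at $(1,1,\cG)$, so $\Phi$ is analytic there.

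The right side of \eqref{UPhi} is then analytic in $t$ at every point of $\cR$. The series $U(\cdot,z)$ has nonnegative coefficients, so Pringsheim's theorem extends its convergence and \eqref{UPhi} to all of $\cR$.

Differentiating $1/\Phi=[(\mathrm{Id}-tGR)^{-1}G](0,0)$ in the direction $Y$ at $G=\bG(t,1)$ gives
\[
-d\Phi(Y)=H_0^{-2}\big[(\mathrm{Id}+t\bH R)\,Y\,(\mathrm{Id}+tR\bH)\big](0,0)\longrightarrow\nu RYR\one .
\]
Dividing row $0$ of \eqref{resolv} by $H_0$ gives $\nu=\nu R\cG$ in the limit. Finally, $\Delta_0\ne0$ implies $\adj(\mathrm{Id}-\cG R)\ne0$. So $\mathrm{Id}-\cG R$, and with it $\mathrm{Id}-R\cG$, has nullity at most one.
\end{proof}

\begin{cor}\label{c:mom}
There is $c_1>0$ such that for all integers $l,m\ge0$, as $\l\downarrow0$,
\begin{equation}\label{mom}
E\big[r^lS^me^{-\l S+c_1\sqrt\l\,r}\big]=O\big(\mm_{l+2m}(\l)\big).
\end{equation}
If $l+2m<\d$, the integrand converges in $L^1$ to $r^lS^m$. If $\d>1$, then $\br=\nu R\eta$, and
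\begin{equation}\label{Bbar}
\bar B(t,z):=E\Big[\sum_{n<r}t^nz^{V_1+\dots+V_n}\Big]\to\br\qquad\text{as }(t,z)\to(1,1)\text{ in }\cR .
\end{equation}
\end{cor}

\begin{proof}
Apply $\partial_t^l\partial_z^m$ to \eqref{UPhi} and put $d=l+2m$. By the chain rule and \eqref{Gder}, each term is bounded by a constant times a product $\prod_i\mm_{d_i}$ with $d_i\ge1$ and $\sum_id_i\le d$. Since $\d>0$, every such product is $O(\mm_d)$. This bounds the factorial moments and proves \eqref{mom} with $c_1=c_0/2$.

If $d<\d$, then \eqref{mom} and Fatou's lemma give $E[r^lS^m]<\infty$. Removing the factor $e^{c_1\sqrt\l r}$ changes the integrand by $O(\sqrt\l\,\mm_{d+1})=o(1)$ in $L^1$. This proves the second claim.

Let $\d>1$ and $\eta_{t,z}(k)=[s^k]\sum_nt^n\Pi_n(s)/(1-s_n)$. By \eqref{iter}, these are the row sums of $\sum_nt^n(K_z^0)^n$. By Lemma \ref{l:iter} and \eqref{zone}, $\eta_{t,z}\to\eta$ as $(t,z)\to(1,1)$ in $\cR$. The sum of row $0$ of $\sum_nt^nK_z^n$ is $\bar B/(1-U)$. Taking row sums in the resolvent identity and multiplying by $1-U$ gives, for $t<1$,
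\[
\bar B=\Phi\,\eta_{t,z}(0)+t\,\Delta_0^{-1}\big[\adj(\mathrm{Id}-t\bG R_z)\,\bG R_z\eta_{t,z}\big](0).
\]
Pringsheim's theorem extends this to $\cR$, so $\bar B$ has a limit at $(1,1)$. Along $z=1$ the left side tends to $\br$. The right side equals $(\eta_{t,1}(0)+t[\bH R\eta_{t,1}](0))/H_0$ there, which tends to $\nu R\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:const}]
By Lemmas \ref{l:split} and \ref{l:Phi}, the derivative of $\Phi$ in the direction $\alpha\one^T$ is $-\d\,\nu R\alpha$.

Let $l$ be the least integer larger than $\d$. By \eqref{limit} with $\zeta=0$,
\[
(1-t)^{l-\d}\,\partial_t^l\bG(t,1)\to\Gamma(l-\d)\,\alpha\one^T\qquad\text{as }t\uparrow1.
\]
The lower derivatives grow at most logarithmically. So the chain rule gives
\[
(1-t)^{l-\d}\,\partial_t^lU(t,1)\to\d\,\Gamma(l-\d)\,\nu R\alpha .
\]
By \eqref{tails} and Karamata's theorem \cite{BGT}, the same limit equals $\d\,\Gamma(l-\d)C_1$. Hence $C_1=\nu R\alpha$.

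Next let $m$ be the least integer larger than $\d/2$. By Lemma \ref{l:iter} and dominated convergence of Riemann sums,
\[
\e^{m-\d/2}\,\partial_z^m\bG(1,1-\e)\to\tfrac12\,\mathcal J\,\alpha\one^T,\qquad
\mathcal J=\int_0^\infty\zeta^{m-1-\d/2}(-1)^m\Psi^{(m)}(\zeta)\,d\zeta .
\]
Again the lower derivatives grow at most logarithmically, so $\e^{m-\d/2}\partial_z^mU(1,1-\e)\to\frac\d2C_1\mathcal J$. By \eqref{tails} this limit is $\frac\d2\Gamma(m-\frac\d2)C_2$.

It remains to compute $\mathcal J$. For fixed $m$ it is analytic in $\d$ on the strip $-1<\re\d<2m$. For $-1<\d<0$, integration by parts and a Beta integral give
\[
\mathcal J=\frac{\Gamma(m-\frac\d2)}{\Gamma(-\frac\d2)}\;2\int_0^\infty\frac{dx}{(\sinh x)^{1+\d}}=\frac{\Gamma(m-\frac\d2)\,\Gamma(\frac{1+\d}2)}{\sqrt\pi}.
\]
The last expression is therefore valid on the whole strip, which gives $C_2$. The formula for $A$ follows from $A=2^{\d/2}C_2/\br$ and Corollary \ref{c:mom}.
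\end{proof}

\section{The rate function near its zero set}\label{s:edge}

By \eqref{param}, we need the behavior of $g$ near $0$.

\subsection{The case \texorpdfstring{$\d\le1$}{delta at most 1}}

\begin{lem}\label{l:small}
As $\l\downarrow0$, we have $g(\l)\sim(1-\d)\sqrt\l$ if $\d<1$, and $g(\l)\sim\sqrt\l/\log(1/\sqrt\l)$ if $\d=1$.
\end{lem}

\begin{proof}
Let $z=e^{-\l}$ and $\tau=\sqrt{1-z}$. For $k\ge M-1$, given $V_0=k$, the variable $V_1$ is $N_-$ plus a sum of $k+1-N_+$ independent geometric variables of mean one. So $E[s^{V_1}\mid V_0=k]=Q(2-s)(2-s)^{-k-1}$. Put $\varphi(k)=s_+^{-k}$. Since $z/s_+=s_-$,
\begin{equation}\label{test}
K_z\varphi(k)=\frac{Q(s_+)}{s_+}\,\varphi(k)\qquad\text{for }k\ge M-1.
\end{equation}
For the remaining $k$, both sides are $1+O(\tau)$.

By Lemma \ref{l:spec} and \eqref{conj}, there is a positive summable vector $\rho_z$ with $\rho_zK_z=\Lambda\rho_z$. Normalize it by $\rho_z\varphi=1$. Then
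\[
\Lambda(z)=\rho_zK_z\varphi=1-(1-\d)\tau+O(\tau^2)+O(\tau)\sum_{k<M}\rho_z(k).
\]
In particular $\Lambda(z)\to1$ as $z\uparrow1$. By Fatou's lemma, any pointwise limit point $\rho$ of $\rho_z$ is summable and satisfies $\rho p\le\rho$. Summing shows that $\rho$ is invariant. As $V$ is not positive recurrent, $\rho=0$. Hence $g(\l)=(1-\d)\sqrt\l+o(\sqrt\l)$, which settles the case $\d<1$.

Let $\d=1$, so that $g=o(\sqrt\l)$. By \eqref{deriv} and \eqref{mom},
\[
1-E[e^{-\l S}]=E\big[e^{-\l S}(e^{gr}-1)\big]=g\,E[re^{-\l S}]+O(g^2\l^{-1/2}).
\]
The left side is asymptotic to $C_2\sqrt{\pi\l}$, which is $C_1\sqrt\l$ by Theorem \ref{t:const}. Also
\[
\big|E[re^{-\l S}]-E[r;\,r\le\l^{-1/2}]\big|\le\sqrt\l\,E[r^2e^{-\l S}]+\l^{-1/2}\big(1-E[e^{-\l S}]\big)=O(1).
\]
So $E[re^{-\l S}]\sim C_1\log(1/\sqrt\l)$, and the claim follows.
\end{proof}

\begin{rem}\label{r:one}
If $M=1$, then \eqref{test} holds for all $k$. Hence $1/t(z)=p_1+(1-p_1)q$, where $p_1=\E[\w(0,1)]$.
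\end{rem}

\subsection{The case \texorpdfstring{$\d>1$}{delta larger than 1}}
Here we also need complex arguments, for use in Section \ref{s:speed}. Let $\mu=E[S]/\br$, which is finite if and only if $\d>2$, and define
\[
\kappa(\l)=\frac1{\br}\times\begin{cases}
C_2\,\beta\,\Gamma(2-\beta)\,\l^{\beta-2},&1<\d<4,\\
2C_2\log(1/\l),&\d=4,\\
E[(S-\mu r)^2],&\d>4.
\end{cases}
\]
This function is regularly varying at $0$ with index $\beta-2$. For $\d>4$ we set
\begin{equation}\label{sigma}
\sigma^2=4v_0^3\,E[(S-\mu r)^2]/\br .
\end{equation}

\begin{lem}\label{l:complex}
Let $\d>1$, and let $\mathcal K$ be a compact subset of $\{\re\zeta>0\}$. There are $c,c'>0$ such that the following holds for small $\l>0$, uniformly in $\zeta\in\mathcal K$, with $z=e^{-\l\zeta}$ and $t_\l=e^{c\sqrt\l}$.
\begin{enumerate}
\item The function $1-U(\cdot,z)$ has exactly one zero in $|t|\le t_\l$. It is simple and equals $e^{g(\l\zeta)}$, where this extension of $g$ is analytic and $g(\l\zeta)=o(\sqrt\l)$. On $|t|=t_\l$ we have $|1-U(t,z)|\ge c'\sqrt\l$.
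\item $-g''(\l\zeta)\sim\zeta^{\beta-2}\kappa(\l)$ as $\l\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\l'=\l\min_{\mathcal K}\re\zeta$, and choose $c$ with $c\sqrt\l<c_1\sqrt{\l'}$. Then $|t^rz^S|\le e^{-\l'S+c_1\sqrt{\l'}r}$ for $|t|\le t_\l$, so Corollary \ref{c:mom} applies. In particular these variables are uniformly integrable, also after multiplication by $r$.

It follows that $\partial_tU(t,z)\to\br$ as $t\to1$ and $\l\to0$. Hence, for some $\e>0$ and all small $\l$,
\[
|\partial_tU-\br|\le\br/2\qquad\text{on the convex set }\{|t|\le t_\l,\ |t-1|\le\e\}.
\]
On the rest of the disc $|1-U|$ stays bounded away from zero. Indeed, $E[t^r]\ne1$ for $|t|\le1$ and $t\ne1$, because $P(r=1)>0$.

Since $E[\sqrt S]<\infty$, we have $1-U(1,z)=o(\sqrt\l)$. By Rouch\'e's theorem there is a zero $t_0=1+o(\sqrt\l)$. On the convex set, $|1-U(t,z)|\ge\frac12\br|t-t_0|$. This proves (1), with analyticity given by the implicit function theorem.

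The identities \eqref{deriv} remain valid at $\l\zeta$, and $\tilde E[r]\to\br$. If $\d>4$, all the moments in \eqref{deriv} converge by Corollary \ref{c:mom}, and (2) follows.

Let $\d\le4$. By \eqref{mom}, $g'=O(\mm_2)$, and so
\[
\tilde E[(S-g'r)^2]=E[S^2e^{-\l\zeta S}]+O\big(|g|\,\mm_5+\mm_2\mm_3+\mm_2^3\big).
\]
The error is $o(\mm_4)$, because $g=o(\sqrt\l)$ and $\d>1$. By \eqref{tails} and Karamata's theorem, $E[S^2e^{-\l\zeta S}]/\kappa(\l)\to\br\,\zeta^{\beta-2}$ for real $\zeta>0$. These ratios are locally bounded in the right half-plane, so Vitali's theorem gives the same limit uniformly on $\mathcal K$. As $\kappa$ is of order $\mm_4$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:edge}]
Let $\d\le1$. By Lemma \ref{l:small}, $g'(0+)=\infty$, and the maximizer in \eqref{I} tends to $0$ as $x\downarrow0$. Substitute $u=\sqrt\l$. Then $I(x)$ is asymptotic to the maximum over small $u$ of $x(1-\d)u-u^2/2$ if $\d<1$, and of $xu/\log(1/u)-u^2/2$ if $\d=1$. This gives the first two cases.

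Let $\d>1$. Integrating Lemma \ref{l:complex}(2) gives
\begin{equation}\label{Jl}
g(\l)-\l g'(\l)=\int_0^\l u|g''(u)|\,du\sim\l^2\kappa(\l)/\beta .
\end{equation}
It also gives
\[
g'(\l)\sim\frac{\l\kappa(\l)}{1-\beta}\quad(\d<2),\qquad
g'(\l)\sim\frac{C_2}{\br}\log\frac1\l\quad(\d=2),\qquad
\mu-g'(\l)\sim\frac{\l\kappa(\l)}{\beta-1}\quad(\d>2).
\]
In all cases $1/(1+2g'(0+))=v_+$. Now use \eqref{param} with $x=v_++h$, and recall that $C_2/\br=2^{-\d/2}A$.
\begin{itemize}
\item If $\d<2$, then $1/h\sim\beta\Gamma(1-\beta)A(\l/2)^{\beta-1}$ and $I(x)\sim\frac{1-\beta}\beta\cdot\frac\l2$.
\item If $\d=2$, then $1/h\sim A\log(1/\l)$ and $I(x)$ is of order $h\l$.
\item If $\d>2$, then $h\sim2v_0^2\l\kappa(\l)/(\beta-1)$ and $I(x)\sim\frac{\beta-1}{\beta v_0}\cdot\frac{h\l}2$.
\end{itemize}
Eliminating $\l$ gives the remaining cases.
\end{proof}

\section{Exact asymptotics for speedups}\label{s:speed}

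\subsection{The linear scale}

\begin{proof}[Proof of Theorem \ref{t:lin}]
By Lemma \ref{l:spec} and Section \ref{s:edge}, the map $\l\mapsto x=1/(1+2g'(\l))$ is an analytic bijection from $(0,\infty)$ onto $(v_+,1)$ with positive derivative. By \eqref{param}, $I$ is analytic there. By \eqref{I}, $I'(x)=g(\l)+\l/2$, so $I''>0$.

Let $m=(n-k)/2$, and choose $\l$ with $g'(\l)=m/k$. This $\l$ stays in a compact subset of $(0,\infty)$. By Lemma \ref{l:gf} and \eqref{conj},
\[
P(X_n=k)=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(\sum_{j,l}w^{-j}f_z(j)\,L_w^k(j,l)\,w^l\chi_z(l)\Big)z^{-m}\,du,\qquad z=w^2=e^{-\l-iu}.
\]
The vectors $(w^{-j}f_z(j))_j$ and $(w^l\chi_z(l))_l$ are analytic functions of $w$ with values in $\ell^2$.

For small $|u|$, Lemma \ref{l:spec}(1) and analytic perturbation theory show that the sum in parentheses equals
\[
c_*(z)e^{-kg(\l+iu)}+O\big(e^{-kg(\l)-ck}\big),
\]
with $c_*$ analytic. We have $c_*(e^{-\l})>0$, since the eigenvectors are positive and the two vectors are nonnegative and nonzero. For $|u|$ bounded away from $0$, the sum is $O(e^{-kg(\l)-ck})$ by Lemma \ref{l:spec}(2). These bounds are uniform by compactness.

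Since $g(\l+iu)=g(\l)+iu\,m/k+\frac12|g''(\l)|u^2+O(u^3)$, Laplace's method gives
\[
P(X_n=k)\sim\frac{c_*(e^{-\l})}{\sqrt{2\pi k|g''(\l)|}}\,e^{-kg(\l)+\l m}.
\]
By \eqref{param}, $kg(\l)-\l m=nI(k/n)$.
\end{proof}

\subsection{Smaller scales}

\begin{proof}[Proof of Theorem \ref{t:all}]
Write $k=k_n$, $m=(n-k)/2$ and $\Sigma=(T_k-k)/2$, and choose $\l$ with $g'(\l)=m/k$. Then $\l\to0$ and $J_n=kg(\l)-\l m$. By \eqref{Jl},
\[
N:=k\l^2\kappa(\l)\sim\beta J_n\to\infty .
\]

We first estimate the generating function of $\Sigma$. Splitting at the last visit of $V$ to $0$ in Lemma \ref{l:gf} shows that $E[z^\Sigma]$ is the coefficient of $t^k$ in $B(t,z)/(1-U(t,z))$, where
\[
B(t,z)=E\Big[\sum_{i<r}t^iz^{V_1+\dots+V_i}\chi_z(V_i)\Big].
\]
Fix $u_0>0$, and let $z=e^{-\l(1+iu)}$ with $|u|\le u_0$. Since $T_1<\infty$ almost surely and $\d>1$, the process $Z$ dies out from every starting state $l$ with $p(0,l)>0$. This includes all $l\ge M$, and the other states follow by monotonicity. So $\chi_z(l)\to1$ for each $l$.

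By \eqref{Bbar}, Scheff\'e's lemma and domination, $B$ is bounded on $|t|\le t_\l$, and $B\to\br$ as $t\to1$ and $\l\to0$. Move the Cauchy contour out to $|t|=t_\l$. By Lemma \ref{l:complex}(1), uniformly in $|u|\le u_0$,
\begin{equation}\label{residue}
E[z^\Sigma]=(1+o(1))\,e^{-kg(\l(1+iu))}+O\big(\l^{-1/2}e^{-ck\sqrt\l}\big).
\end{equation}
The function $\l^{3/2}\kappa(\l)$ is regularly varying with index $\beta-\frac12>0$. So $k\sqrt\l\ge N\l^{-\e}$ for some $\e>0$. As $g(\l)=o(\sqrt\l)$, the error term in \eqref{residue} is $o(N^{-1/2}e^{-kg(\l)})$.

Now let $Y=\l(m-\Sigma)$, and let $\hat E$ denote integration against the finite measure $e^{-\l\Sigma+kg(\l)}\,dP$. Then
\begin{equation}\label{tilt}
P(T_k\le n)=e^{-J_n}\,\hat E[e^{-Y};\,Y\ge0].
\end{equation}
By \eqref{residue}, Taylor's formula and Lemma \ref{l:complex}(2), uniformly in $|u|\le u_0$,
\[
\hat E[e^{iuY}]=(1+o(1))\exp\big\{-N(\phi(u)+o(1)u^2)\big\}+o(N^{-1/2}),
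\]
where
\[
\phi(u)=\int_0^u(u-v)(1+iv)^{\beta-2}\,dv .
\]
We have $\phi(u)\sim u^2/2$ as $u\to0$. Moreover $\re\phi(u)>0$ for $u\ne0$. This is clear if $\beta=2$. If $\beta<2$, then $\re\phi(u)=E[(1-\cos u\Xi)/\Xi^2]$ for a Gamma variable $\Xi$ of shape $2-\beta$. So $\re\phi(u)\ge cu^2$ for $|u|\le u_0$.

Fourier inversion and dominated convergence now give
\begin{equation}\label{local}
\sqrt{2\pi N}\,\hat E[\psi(Y)]\to\int_{-\infty}^\infty\psi(y)\,dy
\end{equation}
for every continuous integrable $\psi$ whose Fourier transform has compact support. The function $e^{-y}\one_{\{y\ge0\}}$ has majorants and minorants of this kind that are arbitrarily close to it in $L^1$ \cite{GV}. Hence \eqref{local} holds for it too. By \eqref{tilt},
\[
P(T_k\le n)\sim\frac{e^{-J_n}}{\sqrt{2\pi N}}\sim\frac{e^{-J_n}}{\sqrt{2\pi\beta J_n}},
\]
and $2\beta=\d\wedge4$.
\end{proof}

\end{document}
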